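# Ballistic Transport in the Inverted Triangular Soft Lorentz Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a particle in a triangular lattice of attractive Fermi wells show tongues of quasiballistic motion on a background of apparently normal diffusion. We prove that for steep wells the tongues cover almost all of this background. As the softness $\sigma$ tends to zero, the mean squared displacement grows like $t^2$ for a fraction of the admissible gap widths $w$ that tends to one. It does so at every point of a sector $0\le w\le a_0\sigma$, $\sigma<\sigma_0$. The transport is carried by islands of zigzag orbits, which occupy at least $c\sigma^{3/2}$ of the phase space. We locate infinitely many tongues, at $\sigma\propto N^{-2}$, where $N$ is the number of bounces per well. We also show that the multi-hop Machta–Zwanzig approximation diverges with the number of hops at all these parameters.

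## I. Introduction

Engineered periodic potentials, such as molecular graphene [1], raise a basic question of transport theory: does a classical particle in a smooth lattice diffuse? For hard scatterers with a finite horizon it does [2], and the Machta–Zwanzig (MZ) random walk estimates the diffusion coefficient [3]. Smooth potentials can also support islands of regular propagating motion [4].

In soft Lorentz gases, simulations find such islands along tongues in parameter space [5,6]. Toivonen, Majaniemi, Klages, and Räsänen [7] studied the *inverted* gas, which has wells in place of scatterers. They found tongues crossing a "lagoon" in which no other quasiballistic motion was detected. Between the tongues they computed a diffusion coefficient and compared it with a multi-hop MZ formula corrected for confined orbits. Their data leave open how many tongues there are and how much room remains between them.

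The closest rigorous results concern other regimes. Asch and Knauf proved ballistic motion at high energies, above the maximum of the potential [8]. Turaev and Rom-Kedar constructed islands near singular orbits of softened dispersing billiards, and conjectured that islands occur for a dense set of parameters [9,10]. Islands are also known in circular billiards with a small scatterer [11]. Neishtadt and co-workers found many small islands in symmetric systems with separatrix crossings [12]. We borrow the boundary-layer and rescaling methods of Refs. [9,10], and the use of symmetry and rapidly varying phases from Ref. [12].

Here we treat the exact potential of Ref. [7] at small softness. We construct infinitely many families of tongues and show that they become statistically independent as the walls steepen. Their relative widths have a divergent sum, so ballistic spreading is typical. To our knowledge, this is the first proof of anomalous diffusion in the model.

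Section II defines the system. Section III reduces the flow to a map and gives a criterion for islands. Section IV contains the main results, and Sec. V discusses their scope.

## II. Model and methodology

A particle of unit mass and energy $1/2$ moves in the potential

$$
V(\mathbf r)=1-\sum_i f\!\left(\frac{|\mathbf r-\mathbf r_i|-1}{\sigma}\right),\qquad f(z)=\frac1{1+e^z}. \tag{1}
$$

The $\mathbf r_i$ form a triangular lattice of spacing $L=2+w$. We put

$$
a=w/\sigma,\qquad \delta=\sqrt\sigma .
$$

Up to exponentially small corrections, the particle can pass between wells when $a<a_c=2\ln3$. We consider $0\le a<a_c$.

As in Ref. [7], initial positions and directions are uniformly distributed. In two dimensions this is exactly the invariant microcanonical measure. The mean squared displacement (MSD) defines $D=\lim_{t\to\infty}\mathrm{MSD}(t)/4t$.

The potential is symmetric under reflection in each side of the hexagonal cell of a well. We therefore fold all trajectories into one hexagon, so that a hop becomes a specular reflection at a side. Hops occur near the six *necks*, whose polar angles are multiples of $\pi/3$.

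We record each chord at its closest approach to the center, by its angular momentum $\ell$ and its direction $\chi+\pi/2$. The map from one chord to the next preserves $d\chi\,d\ell$ and commutes with $\chi\mapsto\chi+\pi/3$. It is reversed by $\chi\mapsto-\chi$. The microcanonical volume element is $d\chi\,d\ell\,dt$.

An *island* is the set swept out by a disc that is invariant under an iterate of this map. We obtain such discs from Moser's twist theorem [13], in the following form. Let a smooth area-preserving map have an elliptic fixed point with a nonzero first Birkhoff coefficient, whose eigenvalues are not roots of unity of order at most four. Then the point is surrounded by invariant curves that persist under perturbations which are small in $C^r$, with $r$ large, and preserve a smooth area.

Below, $c$ and $C$ are positive constants independent of $\delta$. Error bounds for maps also hold for derivatives, of any fixed order, in the displayed variables and in $a$.

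## III. Theoretical predictions

### A. A single bounce

Let $\ell$ lie in a compact subset of $(-1,1)$. The chord meets the unit circle at the angle $\theta_0=\chi+\arccos\ell$, with normal velocity $k=\sqrt{1-\ell^2}$. We measure angles from the nearest neck and write

$$
\theta_0=\delta Y,\qquad r=1+\sigma z,\qquad b=(a+Y^2)/2 .
$$

The constant and the central well in Eq. (1) give $f(-z)$. The well behind the neck gives $-f(\zeta)$, where by the law of cosines

$$
\zeta=a-z+A\,\theta^2/\sigma,\qquad A=1+O(|r-1|+\sigma+\theta^2). \tag{2}
$$

Near the wall, $A$ is smooth and bounded away from zero.

For the moment we drop all other wells and cut the potential off smoothly between $r=1-\delta$ and $r=1-2\delta$. The dropped terms and their derivatives are $O(e^{-c/\delta})$ along the trajectory. The Fermi potential has a conical point at $r=0$. We require $|\ell|\ge\delta^2$ on every chord, so that this point costs only powers of $1/\delta$.

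In the wall layer we use the time $s=t/\sigma$. Let $\sigma(\xi_1,\xi_2)$ be the normal and tangential displacements from the impact point. Then $|\xi|=O(1/\delta)$, $z=\xi_1+O(\sigma|\xi|^2)$, and $\theta/\delta=Y+O(\delta|\xi|)$. Up to $O(\delta e^{\xi_1/2})$, the potential is

$$
U=f(-z)-f(2b-z)=\frac{\sinh b}{\cosh b+\cosh X},\qquad X=z-b, \tag{3}
$$

evaluated at $z=\xi_1$. The neighbor's term and its error both carry an additional factor $e^{-c|Y|}$. For bounded $Y$, the side of the hexagon lies at $X=O(\delta)$.

The limiting normal motion is thus one-dimensional, with energy $k^2/2$. The particle hops if $k^2>2\tanh(b/2)$ and turns back if the inequality is reversed. We only use bounces that stay a fixed distance from equality.

In both cases $\xi_1\le C-c|s|$, so the force and its derivatives are $O(e^{-c|s|})$. Integrate the equation of motion twice. The deviation from the limiting trajectory, and each of its parameter derivatives, then obeys a Volterra inequality with kernel $C(s-s')e^{-c|s'|}$ and source $C\delta(1+|s|)$. After division by $1+|s|$, Gronwall's lemma bounds these deviations by $C\delta(1+|s|)$. A reflection at the side is transversal and preserves the bound.

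Only the neighbor and the side change $\ell$. By Eq. (2), the neighbor's torque gives

$$
d\ell/ds=-2\delta Y|f'(2b-z)|+O(\delta^2e^{-c|s|-c|Y|}).
$$

A hop adds $2\delta Yp_\perp+O(\delta^2)$, where $p_\perp^2=k^2-2\tanh(b/2)$. Setting $p_\perp=0$ when there is no hop, we find a leading change $-\delta g$, with

$$
g(Y,k)=Y\left[2\int|f'(2b-z(s))|\,ds-2p_\perp\right]. \tag{4}
$$

The outgoing line meets the unit circle at $\theta_0+O(\sigma)$. For an isolated well this shift is a function $\sigma\beta(\ell)$, with $\beta$ and its derivatives bounded. By the same Volterra estimate, the neck changes the shift by $O(\sigma e^{-c|Y|})$.

Define $\alpha(\ell)=2\arccos\ell+\sigma\beta(\ell)$, and shift $Y$ by $O(\delta)$ so that $\chi+\alpha(\ell)/2=\delta Y$ modulo $\pi/3$. We obtain

$$
\begin{aligned}
\ell'&=\ell-\delta g(Y,k)+O(\delta^2e^{-c|Y|}),\\
\chi'&=\chi+\tfrac12[\alpha(\ell)+\alpha(\ell')]+O(\delta^2e^{-c|Y|}),
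\end{aligned} \tag{5}
$$

where the errors are functions of $(Y,\ell,a)$. Derivatives of the flow over one bounce are bounded by powers of $1/\delta$. Restoring the dropped terms therefore adds $O(e^{-c/\delta})$, which the errors absorb because $|Y|=O(1/\delta)$. Thus Eq. (5) holds for the full potential.

We need $g$ in two regimes. For a hop, the identity $2|f'(b-X)|=U_b-U_X$, with $U$ regarded as a function of $(X,b)$, gives

$$
g=Y(G-2k),\qquad G(b,k)=\int_{-\infty}^{\infty}\frac{U_b\,dX}{\sqrt{k^2-2U}} . \tag{6}
$$

Here $U_b>0$, and $\int U\,dX=2b$ gives $\int U_b\,dX=2$. Hence $G\ge2/k\ge2k$, and $G>2k$ when $b>0$. Expanding the square root and using $\int(1+\cosh X)^{-2}dX=2/3$, we also find

$$
G(b,1)=2+\tfrac23b+O(b^2). \tag{7}
$$

For large $|Y|$ there is no hop. With $h=e^{-a-Y^2}$ and turning point $z_t$,

$$
g=Yh\,\Gamma(h,k),\qquad \Gamma=4\int_{-\infty}^{z_t}\frac{e^z\,dz}{(1+he^z)^2\sqrt{k^2-2U}} . \tag{8}
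$$

Taking $U$ as the integration variable shows that $\Gamma$ is analytic and positive near $h=0$.

### B. Passage by a neck

Fix coprime integers $p,q$ with $1\le p\le3q$. We follow orbits close to a polygon that advances by $\pi p/(3q)$ per bounce. From now on $k=\sin[\pi p/(6q)]$. A bounce at $Y=0$ is a hop when

$$
a<a_k=4\,\mathrm{artanh}(k^2/2), \tag{9}
$$

which we assume.

On the chord preceding bounce $j$, define $(u,P)$ by

$$
\alpha(\ell)=\frac{\pi p/3+\delta P}{q},\qquad \chi=(j-\tfrac12)\alpha(\ell)+\delta u .
$$

In an isolated well both would be constant. Bounce $j$ occurs at the angle

$$
\frac{\pi}{3q}\left[jp+\frac{u+jP/q}{\Lambda}\right],\qquad \Lambda=\frac{\pi}{3q\delta}. \tag{10}
$$

While the second term in the brackets is small, only the bounces $j=iq$ come near a neck, at $Y_i=u+iP$. Since $\alpha'=-2/k+O(\delta)$, Eq. (5) changes $P$ by $H(Y_i)$ and $u$ by $-iH(Y_i)$ at leading order, where $H=(2q/k)g$. Equivalently,

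$$
Y_{i+1}-2Y_i+Y_{i-1}=H(Y_i). \tag{11}
$$

We label solutions by $(x,v)$, with $Y_0=x$ and $Y_{\pm1}=x\pm v+H(x)/2$. Take $x$ small and $v$ large. Then only $i=0$ is a hop, and all other bounces lie in the regime of Eq. (8). There $H$ has the sign of $Y$, so $|Y_i|$ grows at least linearly. The outgoing values $(u,P)=Z(x,v)$ are

$$
u=x-\sum_{i\ge1}iH(Y_i),\qquad P=v+\tfrac12H(x)+\sum_{i\ge1}H(Y_i). \tag{12}
$$

The map $Z$ is analytic. As a composition of shears, it has unit Jacobian.

Let $\mathcal R$ reverse the sign of the first coordinate. The symmetry $Y_i\mapsto-Y_{-i}$ shows that the incoming values are $\mathcal RZ\mathcal R(x,v)$. The passage is therefore described by $S=Z\mathcal RZ^{-1}\mathcal R$.

Let $S_\delta$ be the exact map across the bounces $|j|\le J$, where $J$ is within a factor of two of $\delta^{-1/2}$. The error made at $j=iq$ is $O[\delta(1+|i|)^Ce^{-c|Y_i|}]$, which is summable. The other bounces contribute exponentially small errors. Hence $S_\delta=S+O(\delta)$ for $v$ in a bounded range.

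For $(p,q)=(3,1)$ this estimate is uniform up to $v=\delta^{-1/4}$. Indeed, $\ell\simeq-\delta P/2$ there, so the normal velocity is $1+O(\delta^{3/2})$. The requirement $|\ell|\ge\delta^2$ is met in all cases.

The exact map is also reversible: $(S_\delta\mathcal R)^2=\mathrm{id}$. Thus $\mathcal I=Z^{-1}S_\delta\mathcal RZ=\mathcal R+O(\delta)$ is an involution. Following Bochner's averaging argument [14], put $B=(\mathrm{id}+\mathcal R\mathcal I)/2$, so that $B\mathcal I=\mathcal RB$. With $Z_\delta=ZB^{-1}$ we have

$$
S_\delta=Z_\delta\mathcal RZ_\delta^{-1}\mathcal R,\qquad Z_\delta=Z+O(\delta). \tag{13}
$$

### C. A criterion for islands

After a passage, the polygon precesses until one of its vertices reaches a neck again. Call $n=N/q$ *admissible* if $N$ is a positive integer with

$$
pN+1=qM,\qquad M\in\mathbb Z . \tag{14}
$$

Renumbering the bounces by $j\mapsto j-N$ and rotating by $-M\pi/3$ sends $(u,P)$ to $(u+nP-\Lambda,P)$.

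Suppose that both values of $u$ are bounded. By Eq. (10), the bounces $J<j<N-J$ then have $|Y|\ge cJ$. Their total effect is smaller than every power of $\delta$. Up to this error, the return map is given by

$$
\begin{aligned}
P(-x',v')&=P(x,v),\\
-u(-x',v')&=u(x,v)+nP(x,v)-\Lambda ,
\end{aligned} \tag{15}
$$

where $u$ and $P$ now denote the components of $Z_\delta$. It has the fixed point $(0,v_0)$ if

$$
2u(0,v_0)+nP(0,v_0)=\Lambda . \tag{16}
$$

In the ranges of $v$ above, this implies $c\delta^{-3/4}\le n\le C/\delta$. At this point define

$$
\kappa=-\frac{2nP_x}{u_x},\qquad \mu=\frac1{u_x}\left(\frac{P_{xxx}}3-\frac{P_{xv}P_{xx}}{P_v}\right). \tag{17}
$$

**Island criterion.** *Suppose that Eq. (16) holds for an admissible $n$, with $|u_x|$ and $|P_v|$ bounded below. Let $(\kappa,\mu)$ lie in a fixed compact subset of $\{0<\kappa<4,\ \kappa\ne2,3,\ \mu\ne0\}$. For small $\delta$ there is then an island of measure at least $c\sigma^{3/2}$, whose orbits hop once every $N$ bounces. If $6\mid M$, they shuttle between two wells. If $3\nmid M$, they are quasiballistic, and*

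$$
\liminf_{t\to\infty}\frac{\mathrm{MSD}(t)}{t^2}\ge c\,\sigma^{5/2}. \tag{18}
$$

To prove this, replace $v$ by

$$
\nu=\tfrac12[P(x,v)+P(-x,v)]-P(0,v_0).
$$

This change of variable commutes with $\mathcal R$. Taylor's formula gives

$$
\begin{aligned}
P-P(0,v_0)&=\nu+P_xx+\tfrac12\mu u_xx^3+O(|x\nu|+|x|^5),\\
u-u(0,v_0)&=u_xx+O(|\nu|+x^2).
\end{aligned}
$$

Set $x=n^{-1/2}Q$ and $\nu=u_xn^{-3/2}\Pi$. On bounded sets, the exact return map is then within $O(n^{-1/2})$, in every $C^r$ norm, of the cubic Hénon map

$$
Q'=Q+\Pi+\tfrac12F(Q),\qquad \Pi'=\Pi+\tfrac12[F(Q)+F(Q')], \tag{19}
$$

where $F(Q)=-\kappa Q+\mu Q^3$.

The origin of Eq. (19) has trace $2-\kappa$. It is therefore elliptic, with no resonance of order at most four. There is no quadratic term, so averaging $Q^3$ gives the rotation angle $\Omega$ at amplitude $\rho$:

$$
2-2\cos\Omega=\kappa-\tfrac34\mu\rho^2+O(\rho^4).
$$

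The first Birkhoff coefficient is thus nonzero. The exact return map preserves a smooth area. Moser's theorem and compactness give it an invariant disc of area at least $c$ in $(Q,\Pi)$.

This disc has area at least $c\delta^2/n^2$ in $(\chi,\ell)$. Its $N$ images are disjoint, because they differ in the number of bounces remaining before the next hop. The island therefore has measure at least $c\delta^2/n\ge c\delta^3$.

Finally, we unfold the motion. Each hop reverses orientation, so the exit neck lies alternately at $+M\pi/3$ and $-M\pi/3$ from the entry neck. If $6\mid M$, the particle always leaves through the neck by which it entered. If $3\nmid M$, its hops alternate between two directions that differ by $60^\circ$ or $120^\circ$. Each hop then advances it by at least $L/2$ along their bisector. The drift speed is at least $c/N\ge c\delta$, and the island contributes at least $c\delta^3\cdot\delta^2$ to the left side of Eq. (18). This proves the criterion.

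## IV. Results

### A. Parameter space

Since $n$ is large, bounded $\kappa$ requires $P_x$ to be nearly zero. The hop defocuses neighboring orbits, with strength

$$
m=\tfrac12H'(0)=\frac qk\,[G(a/2,k)-2k]. \tag{20}
$$

In the tail, however, $H'<0$. We choose $v$ so that the near misses before and after the hop cancel the defocusing.

We first do this for the limit map $Z$. Put $\eta=1/(1+m)$ and $y=Y_1=x+v+H(x)/2$. Equation (12) becomes

$$
P=y-x+H(y)+W(x,y),\qquad W=\sum_{i\ge2}H(Y_i). \tag{21}
$$

Fix $0<k_0<1$ and let $k\ge k_0$. Equation (8) gives, uniformly in $q$, $k$, and bounded $a$,

$$
H(y)\asymp q\,ye^{-y^2},\qquad H^{(r)}(y)=(-2y)^rH(y)\,[1+O(y^{-2})]. \tag{22}
$$

Here $\asymp$ denotes equality up to bounded positive factors.

At $x=0$ we have $Y_i\ge iy$. If $y$ is large and $|H'(y)|\le2$, the derivatives of $Y_i$ are bounded by polynomials in $i$ and $y$. Hence $W$ and its derivatives are $O[e^{-2y^2}H(y)]$ there.

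At $x=0$ we also have $y=v$, $y_x=1/\eta$, $y_{xx}=0$, and $y_{xxx}=H'''(0)/2$. The condition $P_x=0$ therefore reads

$$
H'(v)+W_y+\eta W_x=-(1-\eta). \tag{23}
$$

Let $q$ be large, and consider the half-line beyond the largest root of $H'=-2$. On it, the left side increases from $-2+o(1)$ to $0$ with positive derivative. For each $0\le\eta<1$ there is thus a unique solution $v_*$. It is analytic in $a$ and $\eta$, regarded as independent variables. Inserting $\eta=\eta(a)$ gives an analytic family on all of $0<a<a_k$. Along it, Eq. (23) yields

$$
1/u_x=P_v=\eta(1-W_x). \tag{24}
$$

Now fix a compact interval $I\subset(0,a_c)$, and choose $k_0$ with $a_{k_0}>\max I$. For $a\in I$ we have $m\asymp q$, $H'''(0)=O(q)$, and $v_*^2\sim\ln q$. Differentiating Eq. (21) gives, as $q\to\infty$,

$$
P\sim v_*,\quad P_{xv}\sim\frac{2v_*}{\eta},\quad P_{xx}\sim\frac{2v_*}{\eta^2},\quad P_{xxx}\sim-\frac{4v_*^2}{\eta^3}.
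$$

Consequently $\mu\sim-4v_*^2/\eta^3\ne0$. With all quantities evaluated at $(0,v_*)$, we define

$$
\omega(a)=\frac{\pi}{3qP},\qquad d(a)=\frac{2}{P\,P_{xv}}\asymp\frac1{q\ln q}. \tag{25}
$$

Fix such a pair $(p,q)$ and let $\delta\to0$. Since $P_{xv}\ne0$, the map $Z_\delta$ has $P_x=0$ at a point $(0,v_\delta)$ with $v_\delta=v_*+O(\delta)$. There we define the phase

$$
\Theta=\frac{\Lambda-2u}{P}=\frac{\omega(a)}{\delta}+O(1). \tag{26}
$$

The last term is bounded together with its derivatives in $a$.

For bounded $n-\Theta$, Eq. (16) has a solution

$$
v_0=v_\delta-\frac{P\,(n-\Theta)}{nP_v}+O(n^{-2}).
$$

Substituting into Eq. (17), we find

$$
\kappa=\frac{4(n-\Theta)}{d}+O(\delta). \tag{27}
$$

The criterion therefore applies whenever an admissible $n$ satisfies

$$
d/8\le n-\Theta\le3d/8 . \tag{28}
$$

Successive admissible values of $n$ differ by one, and the corresponding values of $M$ differ by $p$. If $3\mid p$, Eq. (14) forces $3\nmid M$, so every window (28) is quasiballistic. If $p$ is coprime to $6$, every sixth window gives a two-well island.

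With $J$ held fixed locally, $\Theta$ is continuous in $\delta$. By Eq. (26), it passes through the window of every large admissible $n$. This gives the positions of the tongues.

**Result 1.** *Every ray $w=a\sigma$ with $0<a<2\ln3$ meets infinitely many quasiballistic tongues. Each pair $(p,q)$ above with $3\mid p$ gives one for every large $N$ satisfying Eq. (14), at*

$$
\sigma_N=\left(\frac{\pi}{3P_*N}\right)^2\left[1+O(N^{-1})\right]. \tag{29}
$$

*Here $P_*=P(0,v_*)$ is determined by Eqs. (21) and (23).*

### B. Diffusion coefficient

One family covers only a small part of parameter space. We now show that together they cover nearly all of it.

**Result 2.** *For every $\varepsilon>0$ and every positive integer $\mathcal N$, there are $c,\sigma_0>0$ with the following property. For each $\sigma<\sigma_0$ and all $w\in[0,2\sigma\ln3]$ outside a set of relative length $\varepsilon$, there are at least $\mathcal N$ quasiballistic islands and $\mathcal N$ two-well islands. They are disjoint, and each has measure at least $c\sigma^{3/2}$. In particular, Eq. (18) holds and $D=\infty$.*

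Choose $I$ with $|I|\ge(1-\varepsilon/2)a_c$. Take finitely many distinct pairs $(p,q)$ from Sec. IV A, labeled by $\lambda$. They have distinct values of $k$, and hence distinct thresholds $a_k$. Their islands have different angular momenta and are disjoint for small $\delta$.

We first show that *no nontrivial linear combination of the functions $\omega_\lambda(a)$ is constant*. The reason is that each of them is singular at its own threshold.

Near $a=a_k$, the integrand of $G(a/2,k)$ satisfies

$$
U_b\asymp e^{-|X|},\qquad k^2-2U\asymp(a_k-a)+\min(X^2,1).
$$

Thus $G$ diverges logarithmically, and

$$
\eta\asymp 1/|\ln(a_k-a)| . \tag{30}
$$

As a function of the independent variables $(a,\eta)$, $P_*$ involves only the tail of $H$. It is therefore analytic near $(a_k,0)$. Equation (23) gives $\partial_\eta v_*>0$, and Eq. (24) gives $\partial_\eta P_*=\eta(1-W_x)\partial_\eta v_*$. Hence

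$$
P_*(a,\eta)=P_*(a,0)+\gamma(a)\eta^2+O(\eta^3),\qquad \gamma>0 . \tag{31}
$$

By Eqs. (30) and (31), $\omega$ is not Lipschitz continuous as $a\uparrow a_k$.

Suppose that $\Psi=\sum_\lambda l_\lambda\omega_\lambda$ were constant on $I$, with some $l_\lambda\ne0$. By analyticity it would be constant up to the smallest threshold among its nonzero terms. At that threshold one term fails to be Lipschitz and all the others are analytic. This is a contradiction.

Next we show that the phases become independent. For integers $l_\lambda$, not all zero, $\Psi'$ has only finitely many zeros in $I$. Away from them, Eq. (26) and one integration by parts bound the integral of $\exp(\frac{\pi i}{3}\sum l_\lambda\Theta_\lambda)$ by $C\delta$. For every subinterval $I'\subset I$, it follows that

$$
\lim_{\delta\to0}\int_{I'}\exp\Big(\frac{\pi i}{3}\sum_\lambda l_\lambda\Theta_\lambda\Big)\,da=0 . \tag{32}
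$$

Let $a$ be uniform on $I$. By Weyl's criterion, the phases $\Theta_\lambda$ modulo $6$ become uniform, independent of one another, and independent of $a$.

In this limit the events (28) are independent at each given $a$. A family with $3\mid p$ supplies a quasiballistic island with probability $d/4$. A family with $p$ coprime to $6$ supplies a two-well island with probability $d/24$.

It remains to count families. Take $q=2^s$ with $s$ large. There are at least $cq$ integers $p\equiv3\pmod6$ with $p\le3q$ and $k\ge k_0$. By Eq. (25), their total weight is

$$
\sum_\lambda\min_I d_\lambda\ \ge\ c\sum_s\frac{2^s}{2^s\,s}=\infty . \tag{33}
$$

The same holds for $p\equiv1\pmod 6$.

Among independent events whose probabilities have a large sum, the number that occur is large with high probability, by Chebyshev's inequality. We can therefore fix a *finite* collection of families for which at least $\mathcal N$ islands of each kind occur with limiting probability above $1-\varepsilon/2$. Taking $\delta$ small for this fixed collection proves Result 2.

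### C. Example trajectories

The simplest family is $(p,q)=(3,1)$. The particle enters a well almost along a diameter and bounces back and forth while the diameter turns by $60^\circ$. It then hops and precesses in the opposite sense. Every positive integer $n$ is admissible, and $M=3n+1$ is never divisible by $3$. For small $a$, the tongues of this one family overlap.

**Result 3.** *There are $a_0,\sigma_0,c>0$ such that a quasiballistic island of measure at least $c\sigma^{3/2}$ exists, and Eq. (18) holds, for all $0<\sigma<\sigma_0$ and all $0\le w\le a_0\sigma$.*

For this family, Eqs. (6) and (7) give

$$
0\le m=a/3+O(a^2),\qquad H'''(0)=4+O(a).
$$

Let $0\le a\le1$ and $v_1\le v\le\delta^{-1/4}$, with $v_1$ large. Write $\Delta=e^{-cv}+\delta$. By Eqs. (12) and (13),

$$
Z_\delta(x,v)=\big(x,\ v+\tfrac12H(x)\big)+O(\Delta).
$$

At $x=0$, both $u_x$ and $P_v$ are $1+O(\Delta)$, and

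$$
P_x=m+O(\Delta),\qquad \partial_v(P_x/u_x)=O(\Delta),\qquad \mu=\tfrac23+O(a+\Delta).
$$

Use Eq. (16) to define a real function $n(v)$. It is decreasing, with $|dn/dv|\asymp n/v$. Regarding $\kappa$ as a function of $n$, we obtain

$$
|d\kappa/dn|\le C(m+v\Delta). \tag{34}
$$

First fix $v_1$ large, and then take $a_0$ and $\delta$ small. This makes the right side less than $1/2$ and keeps $\mu$ in $[1/2,1]$ throughout the range.

At $v=v_1$, Eq. (21) gives

$$
P_x=m+(1+m)[H'(v_1)+W_y]+W_x+O(\delta).
$$

Here $H'(v_1)$ is negative and dominates the derivatives of $W$. After decreasing $a_0$ we have $P_x\le-c$, and hence $\kappa\ge c/\delta$. At the other end, $v=\delta^{-1/4}$, the inequality $m\ge0$ gives $\kappa\le Cn\delta=O(\delta^{1/4})$.

Thus $\kappa$ crosses the whole interval $[1/2,3/2]$, while changing by less than $1/2$ per unit of $n$. It lies in that interval for some integer $n$. The island criterion now proves Result 3.

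### D. Approximations for $D$

The $K$-hop approximation of Refs. [6,7] is

$$
D^{K\text{-hop}}_{\rm MZ}=\frac{L^2}{4}\sum_{\text{paths}}\frac{\Pr(\text{path})\,\mathbf R^2(\text{path})}{\tau(\text{path})}. \tag{35}
$$

Here $\mathbf R$ is the displacement in lattice units, and $\tau$ is the mean duration of the path. We take the statistics from the stationary flux through the necks. The mean time $\bar\tau$ between hops is finite, since by Kac's lemma [15] it is at most the phase-space volume of a cell divided by this flux.

A quasiballistic island carries positive flux. It therefore gives some zigzag path a probability of at least $p_0>0$, independently of $K$. For this path $\mathbf R^2\ge K^2/4$. Stationarity also gives $\Pr(\text{path})\,\tau(\text{path})\le K\bar\tau$. Keeping only this term of Eq. (35), we find

$$
D^{K\text{-hop}}_{\rm MZ}\ge\frac{L^2p_0^2}{16\,\bar\tau}\,K . \tag{36}
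$$

The approximation thus diverges as $K\to\infty$ at all parameters covered by Results 1–3. The confined-orbit correction of Ref. [7] multiplies it by a positive constant, so the divergence remains. That correction also does not count the two-well islands of Result 2, whose orbits hop forever without spreading.

## V. Conclusions

For steep wells, the inverted triangular soft Lorentz gas reduces to a circular billiard with explicit kicks at six necks. A hop defocuses nearby orbits, and suitably placed near misses refocus them. This balance produces infinitely many families of tongues, located by Eq. (29).

The tongues cover a fraction of the admissible gap widths that tends to one as $\sigma\to0$, and they cover an entire sector without gaps. The parameters with a finite diffusion coefficient therefore have density zero at the corner $w=\sigma=0$. The islands we construct are small and drift slowly, so simulations with finite ensembles and run times can miss them.

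These results are asymptotic. We have not evaluated $a_0$ or $\sigma_0$, and we make no claim about the particular values near $\sigma=0.1$ simulated in Ref. [7]. It remains open whether the exceptional set in Result 2 contains any parameters with normal diffusion, and how the chaotic component spreads when the islands are excluded.
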